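# Infinite limits of random permutations avoiding patterns of arbitrary length

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathrm{Av}_n(\tau)$ be the set of $\tau$-avoiding permutations of $[n]$, let $a_n=a_n(\tau)$ be its size, and let $\mu_n^\tau$ be its uniform measure. Following Pinsky [P1], we view $\mu_n^\tau$ as a measure on the compact space of maps $\sigma:\mathbb N\to\mathbb N\cup\{\infty\}$ that are injective on $\sigma^{-1}(\mathbb N)$, with the topology of pointwise convergence.

We identify $\sigma$ with its set of points $(i,\sigma_i)\in\mathbb N^2$. Weak convergence then means convergence in law of the configuration in each *window* $[M]^2$. In particular, $\mu_n^\tau$ converges if and only if $\mu_n^{\tau^{-1}}$ does. Write $S_\infty$ for the set of bijections of $\mathbb N$.

### Previous results

Pinsky [P1] determined the limit for the five patterns of length three other than $321$. Park and Rizzolo [PR] settled $321$ and described all six limits through size-biased Galton–Watson trees. Pinsky [P2] also treated separable permutations. To my knowledge, no nontrivial limit has been established for a single pattern of length at least four.

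Results for longer patterns concern larger scales. They include the large deviation estimates of Atapour and Madras [AM] and the scaling limit for monotone patterns of Hoffman, Rizzolo and Slivken [HRS]. Borga [Bor] studies a different local topology, rooted at a uniformly random position.

### New results

The first theorem applies to every pattern.

**Theorem 1.** Let $\tau$ have length $k\ge3$, and let $\mu$ be any subsequential limit of $\mu_n^\tau$.

1. $\mu$ is the point mass at $(\infty,\infty,\dots)$ if and only if $\tau_1=1$.
2. $\mu$-almost surely all $\sigma_i$ are finite if and only if $\tau_1=k$.
3. $\mu$-almost surely every positive integer is a value of $\sigma$ if and only if $\tau_k=1$.

In particular, $\mu(S_\infty)=1$ if and only if $\tau_1=k$ and $\tau_k=1$.

Let $I_k=12\cdots k$ and $J_k=k\cdots21$. Given words $\xi,\eta\in\mathbb Z_{\ge0}^{\mathbb N}$, define a point set $\Gamma(\xi,\eta)$ as follows. A line runs up column $i$ with initial label $\xi_i$, and a line runs right along row $j$ with initial label $\eta_j$. When two lines cross with equal positive labels, both labels decrease by one. Otherwise the labels are unchanged. Put a point wherever the labels drop from $1$ to $0$. The window $[M]^2$ depends only on the first $M$ letters of each word.

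**Theorem 2.** Let $D\ge2$ and $\Pi_D=\Gamma(\xi,\eta)$, where all letters of $\xi$ and $\eta$ are independent and uniform on $[D]$. Then $\Pi_D\in S_\infty$ almost surely, and $\mu_n^{J_{D+1}}$ converges to the law of $\Pi_D$. For $1\le M\le n$, the two laws of the window $[M]^2$ are within total variation distance $C_DM/n$.

**Theorem 3.** The measures $\mu_n^\tau$ converge in each of the following cases.

* (a) $\tau=I_p\ominus J_q\ominus I_r$, with $p,r\ge1$, $q\ge0$ and $p+q+r\ge3$.
* (b) $\tau=J_p\oplus I_q\oplus J_r$, with the same range of parameters.
* (c) $\tau$ is any pattern of length four other than $4231$.

Cases (a) and (b) comprise $k(k-1)$ patterns of each length $k$. For $k=3$ these are all six patterns. In both cases we construct the limit from $\Pi_{k-1}$.

For the eight patterns treated in Section 7, we prove existence of the limit without a probabilistic construction. Convergence for $4231$ remains open, although Theorem 1 shows that all its limit points are supported on $S_\infty$.

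Throughout, constants $C$ do not depend on $n$.

## 2. Proof of Theorem 1

**Lemma 4.** For every pattern of length at least two there is $C\ge1$ such that $a_n\le Ca_{n-1}$ for all $n$.

*Proof.* By Marcus and Tardos [MT], there is an integer $c$ such that an $N\times N$ zero–one matrix avoiding the pattern has at most $cN$ ones. Put $b=4c$. It suffices to consider $n\ge b$.

Cut the matrix of an avoiding permutation into blocks of side $b$. The matrix recording the nonempty blocks also avoids the pattern, so there are at most $c\lceil n/b\rceil\le n/2$ nonempty blocks. Hence at least $n/2$ points share a block with another point.

Delete one such point. It can be recovered from a remaining point and a displacement in $(-b,b)^2$. Therefore $a_n\,n/2\le4b^2n\,a_{n-1}$. ∎

**Part 1.** If $\tau_1\ne1$, then $\mu_n^\tau(\sigma_1=1)=a_{n-1}/a_n\ge1/C$, so $\mu$ is not the stated point mass.

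Now let $\tau=1\oplus\rho$. Fix $i,v$ and put $m=2(i+v)+1$. If $\sigma_i=v$, the points strictly northeast of $(i,v)$ avoid $\rho$, and there are at most $i+v$ other points. By Lemma 4, the number of such $\sigma$ is at most
$$\sum_{s\le i+v}n^{2s}a_{n-s}(\rho)\le Cn^{m-1}a_{n-m}(\rho).$$
On the other hand, $m$ decreasing entries followed by a $\rho$-avoiding sequence always avoid $\tau$. Thus $a_n(\tau)\ge\binom nm a_{n-m}(\rho)$, and $\mu_n^\tau(\sigma_i=v)\to0$.

**Part 2.** If $\tau_1\ne k$, then $\mu_n^\tau(\sigma_1=n)=a_{n-1}/a_n\ge1/C$, so $\mu(\sigma_1=\infty)>0$.

Now let $\tau=1\ominus\rho$. For $\sigma'\in\mathrm{Av}_N(\tau)$, let $T$ be the largest $t\le N$ such that the $t$ lowest entries avoid $\rho$. Prepend $m$ increasing entries, each exceeding at most $T$ old entries.

The result avoids $\tau$. Indeed, a new copy of $\tau$ would consist of one new entry followed by a copy of $\rho$ among smaller old entries. Hence, with $\mathbb E_N$ denoting expectation under $\mu_N^\tau$,
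$$\mathbb E_N\binom{T+m}{m}\le \frac{a_{N+m}}{a_N}\le C^m.$$
So every moment of $T$ is bounded uniformly in $N$.

If $\sigma\in\mathrm{Av}_n(\tau)$ and $\sigma'$ is the pattern of $\sigma_{i+1}\cdots\sigma_n$, then $\sigma_1,\dots,\sigma_i\le T(\sigma')+i$. Since $a_{n-i}\le a_n$,
$$\mu_n^\tau(\sigma_i>K)\le\mathbb E_{n-i}\big[(T+i)^i\,\mathbf 1_{\{T+i>K\}}\big]\le C_i/K.$$
This proves part 2. Part 3 follows by taking inverses. ∎

## 3. Monotone patterns

### Growth diagrams

Points occupy unit cells, and cell $(i,j)$ has northeast vertex $(i,j)$. All point sets have at most one point in each row and column. Let $\mathrm{sh}(R)$ be the Robinson–Schensted shape of a finite point set $R$. We use the following standard facts; see [St, §7.13 and Appendix 1] and [Kr, §2].

**(G1)** The first row and first column of $\mathrm{sh}(R)$ give the lengths of the longest increasing and decreasing subsequences. Horizontal and vertical reflections transpose the shape. The two diagonal reflections preserve it.

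**(G2)** Take a Ferrers board anchored at a corner of the square. Label each vertex by the shape of the points in the rectangle between that vertex and the anchor. Reading the labels along the border opposite the anchor is a bijection from point sets in the board to sequences of partitions with these properties:

* the sequence starts and ends at $\varnothing$;
* a step away from the anchor adds at most one box, and a step towards it removes at most one box.

A row or column is occupied exactly when the label changes along its border edge.

The inverse bijection is local. In a cell, let $\lambda$ be the label farthest from the anchor, $\rho$ the nearest, and $\mu,\nu$ the other two. For a southwest or northeast anchor, the *backward rule* is:

* if $\mu\ne\nu$ or $\mu=\nu=\lambda$, then $\rho=\mu\cap\nu$;
* if $\mu=\nu=\lambda-e_j$ with $j\ge2$, then $\rho=\mu-e_{j-1}$;
* if $\mu=\nu=\lambda-e_1$, then $\rho=\mu$.

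The cell contains a point exactly in the last case. For the other two anchors, interchange rows and columns of the partitions. Conversely, the *forward rule* determines $\lambda$ from $\rho,\mu,\nu$ and the content of the cell.

**(G3)** Deleting the leftmost point acts on the recording tableau by deleting its least entry and performing a jeu de taquin slide.

For a finite point set $R\subset\mathbb N^2$, let $R_{>i}$ be its part in columns greater than $i$. Let $\xi_i(R)$ be the row of the box $\mathrm{sh}(R_{>i-1})/\mathrm{sh}(R_{>i})$, or $0$ if column $i$ is empty. Define $\eta_j(R)$ in the same way, deleting rows of $R$ from the bottom.

Anchor a growth diagram to the northeast of $R$. Label each edge by the row in which its two partitions differ, or by $0$ if they agree. The backward rule becomes exactly the rule defining $\Gamma$; this is Viennot's edge form of the local rules [Vi]. Thus
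$$R=\Gamma(\xi(R),\eta(R)).\tag{1}$$

### Walks on dominant weights

Through Section 6, put $D=k-1$ and $a_n=a_n(J_{D+1})$. A *weight* is a weakly decreasing vector $\gamma\in\mathbb Z^D$. The corresponding irreducible character $\chi_\gamma$ of $U(D)$ has degree
$$\dim\gamma=\prod_{i<j}\frac{\gamma_i-\gamma_j+j-i}{j-i}.$$
Set $g(s)=\int_{U(D)}|\operatorname{tr}U/D|^s\,dU$, with Haar probability measure.

Consider walks on weights with $x$ steps of the form $+e_i$ and $y$ steps of the form $-e_i$, in a prescribed order of signs. By Pieri's rule and character orthogonality, the number of such walks from $\gamma$ to $\gamma'$ is
$$\int\chi_\gamma\overline{\chi_{\gamma'}}\,(\operatorname{tr}U)^x(\overline{\operatorname{tr}U})^y\,dU\ \le\ \dim\gamma\,\dim\gamma'\,D^{x+y}g(x+y).\tag{2}$$
This number does not depend on the order of signs.

Taking all positive steps first, walks of length $2n$ from $0$ to $0$ are pairs of standard tableaux of the same shape with at most $D$ rows. This gives the classical identity $a_n=D^{2n}g(2n)$.

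Regev [Re] proved that $a_n\sim c_DD^{2n}n^{-\kappa}$, where $c_D>0$ and $\kappa=(D^2-1)/2$. Since $g$ is decreasing,
$$g(s)\asymp s^{-\kappa}\quad(s\ge1),\qquad g(s+1)/g(s)\to1.\tag{3}$$

### Proof of Theorem 2

For $\pi\in\mathrm{Av}_n(J_{D+1})$, the words $\xi(\pi),\eta(\pi)$ encode two standard tableaux of the same shape with at most $D$ rows. Their first $M$ letters give the rows of the $M$ largest entries.

Prescribe these two prefixes, with content vectors $b,b'\in\mathbb Z^D$. Let $f^\lambda$ count standard tableaux of shape $\lambda$, with $f^\lambda=0$ if $\lambda$ is not a partition. By Cauchy–Schwarz, the number of permutations with these prefixes is at most
$$\sum_{\lambda\vdash n,\ \ell(\lambda)\le D}f^{\lambda-b}f^{\lambda-b'}\le\sum_{\nu\vdash n-M,\ \ell(\nu)\le D}(f^\nu)^2=a_{n-M}.$$
So the law of the prefixes is at most $\theta=g(2n-2M)/g(2n)$ times the uniform law. Its total variation distance from uniform is therefore at most $1-1/\theta\le\log\theta$.

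By Hölder's inequality, $\log g$ is convex. For $M\le n/2$, this and (3) give
$$\log\theta\le\frac{2M}{n/2}\log\frac{g(n/2)}{g(n)}\le \frac{CM}{n}.$$
For $M>n/2$ the asserted bound is trivial. Now apply (1). Finally, $\Pi_D\in S_\infty$ almost surely by Theorem 1. ∎

For example, following the first column in the construction gives
$$\mathbb P(\Pi_D(1)=v)=D^{-2}\,\mathbb P\big(\mathrm{Bin}(v-1,1/D)<D\big).$$

## 4. Proof of Theorem 3(a)

For a permutation $\pi$ and a vertex $(x,y)$, put
$$\alpha^\pi(x,y)=\mathrm{sh}\{(i,\pi_i):i\le x,\ \pi_i>y\},\qquad\beta^\pi(x,y)=\mathrm{sh}\{(i,\pi_i):i>x,\ \pi_i\le y\}.$$

### The bijection

We use the bijection of Backelin, West and Xin [BWX] in Krattenthaler's form [Kr]. Given a nonempty pattern $\omega$, let $B$ be the set of cells having a copy of $\omega$ in $\pi$ strictly to their southeast. This is a Ferrers board anchored at the northwest.

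Transpose all labels $\alpha^\pi$ on its border, refill $B$ using (G2), and keep the points outside $B$. The same rows and columns of $B$ are occupied, so the result is a permutation $\Phi_\omega(\pi)$.

The board is unchanged. Indeed, each cell of $B$ has a witnessing copy of $\omega$ entirely outside $B$: whenever a witness contains a point of $B$, replace it by a witness for that point, and repeat. Conversely, any new copy of $\omega$ uses a point of $B$, so the cells northwest of it already belong to $B$.

Thus $\Phi_\omega$ is an involution. A permutation contains $\vartheta\ominus\omega$ exactly when some anchored rectangle in its board contains $\vartheta$. By (G1), $\Phi_\omega$ therefore exchanges $\mathrm{Av}_n(J_p\ominus\omega)$ and $\mathrm{Av}_n(I_p\ominus\omega)$.

Define $\Psi_\omega$ symmetrically, using $\beta$ and the board of cells with a copy of $\omega$ strictly to their northwest. Then
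$$\Theta=\Psi_{I_p\ominus J_q}\circ\Phi_{J_{q+r}}:\ \mathrm{Av}_n(J_k)\longrightarrow\mathrm{Av}_n(I_p\ominus J_q\ominus I_r)$$
is a bijection.

### Continuity

Suppose $\pi_n\in\mathrm{Av}_n(J_k)$ converges to $\pi\in S_\infty$. Call a quantity *stable* if, for all large $n$, it equals a value depending only on $\pi$. Each $\pi_n(i)$ and $\pi_n^{-1}(j)$ is stable. We show that every window of $\Theta(\pi_n)$ is stable.

Let $\sigma_n=\Phi_{J_{q+r}}(\pi_n)$, with board $B_n$. Row $j$ of $B_n$ is determined by the positions of the values below $j$, so it has stable finite length. Each $\alpha^{\pi_n}(x,y)$ is also stable. Hence every initial segment of the labelled border, starting at $(0,0)$, is stable.

By the backward rule, the new labels and points in each fixed row of $B_n$ are stable. The points outside $B_n$ do not move. Consequently:

**(A)** Each $\sigma_n^{-1}(j)$ is stable, and hence so is each $\beta^{\sigma_n}(x,y)$.

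Put $Y(x)=\max_{i\le x}\pi_i$, with $Y(0)=0$. We claim:

**(B)** Each $\alpha^{\sigma_n}(x,y)$ is stable. If $y\ge Y(x)$, its first row is shorter than $p$.

First let $y\ge Y(x)$, and take $n$ large enough that $\pi_n$ and $\pi$ agree on $[x]$. Let $x'$ be the last column up to $x$ whose point in $\pi_n$ lies in $B_n$. If there is none, the label is empty.

Otherwise, the points in columns $x'+1,\dots,x$ do not move and have height at most $y$. So $\alpha^{\sigma_n}(x,y)=\alpha^{\sigma_n}(x',y)$. The cell $(x',y+1)$ lies in $B_n$, so this label is stable and its first row is shorter than $p$.

For $y<Y(x)$, apply the forward rule downwards from height $Y(x)$, using (A). This proves (B).

The rectangle $[1,x]\times(y,n]$ contains $I_p\ominus J_q$ in $\sigma_n$ exactly when there are $x'\le x$ and $y'\ge y$ such that

* $\alpha^{\sigma_n}_1(x',y')\ge p$, and
* $(x',x]\times(y,y']$ contains $J_q$.

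By (B), necessarily $y'<Y(x)$ for large $n$. Thus each column of the board used by $\Psi$ has stable finite height. Its border labels are stable by (A), and its new points are stable by the backward rule. Together with (A), this shows that every window of $\Theta(\pi_n)$ is stable.

Write $\Theta(\pi)$ for the limit. By Theorem 2 and Skorokhod's representation theorem, $\mu_n^\tau$ converges to the law of $\Theta(\Pi_D)$. ∎

## 5. A repulsion estimate

Case (b) concerns the northwest corner of $\Theta(\pi_n)$, which depends on the entire border of the board. We control that border through an exact walk encoding. The walks are Stembridge's rational tableaux [Ste]; see [Ak] for related growth diagrams. An approximate encoding by walks in a Weyl chamber is used in [HRS].

Let $\pi_n$ be uniform on $\mathrm{Av}_n(J_{D+1})$. At any vertex, $\alpha=\alpha^{\pi_n}$ and $\beta=\beta^{\pi_n}$ have at most $D$ rows in total. We may therefore define the weight
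$$\gamma(x,y)=(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1)\in\mathbb Z^D.$$
An east step adds some $e_i$ and a north step subtracts some $e_i$. In particular, the coordinates of $\gamma(x,y)$ sum to $x-y$.

**Lemma 5.** Along any fixed north/east path from $(0,0)$ to $(n,n)$, the sequence $\gamma$ is uniform among walks on weights from $0$ to $0$ with the corresponding signs.

*Proof.* The path cuts the square into two Ferrers boards. The sequence determines $\alpha$ and $\beta$ on their common border, and hence determines $\pi_n$ by (G2). So the encoding is injective. By (2), there are exactly $D^{2n}g(2n)=a_n$ such walks. ∎

Let $\pi_n^*$ be the reflection of $\pi_n$ under $(i,j)\mapsto(n+1-j,n+1-i)$. It has the same law as $\pi_n$.

**Lemma 6.** The pair $(\pi_n,\pi_n^*)$ converges in law to two independent copies of $\Pi_D$.

*Proof.* Use the alternating staircase path. By the backward rule, the first $2M$ steps of the walk determine the window $[M]^2$ of $\pi_n$, and the last $2M$ steps determine that of $\pi_n^*$.

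By (2), two prescribed end segments with inner endpoints $\gamma,\gamma'$ have probability at most
$$\frac{\dim\gamma}{D^{2M}}\cdot\frac{\dim\gamma'}{D^{2M}}\cdot\frac{g(2n-4M)}{g(2n)}.$$
Each of the first two factors sums to $1$ over segments, by Pieri's rule evaluated at the identity. The last factor tends to $1$. So the two segments are asymptotically independent, and Theorem 2 identifies the marginal limits. ∎

Now let $p\ge2$ and $d=p-1$, so that $q+r=D-d\ge1$. The board of $\Phi_{J_{q+r}}$ is
$$B=\{(i,j):\gamma_{d+1}(i,j-1)<0\}.$$
Write its border as a path $z_0=(0,0),z_1,\dots,z_{2n}=(n,n)$, extended along the sides of the square where necessary. Then
$$-2\le\gamma_{d+1}(z_t)\le0.\tag{4}$$
For the upper bound, either the cell immediately northwest of $z_t$ lies in $B$, or $\alpha(z_t)=\varnothing$. For the lower bound, either $\beta(z_t)=\varnothing$, or the cell immediately southeast of $z_t$ lies outside $B$. In the latter case, $\gamma_{d+1}\ge0$ at a vertex two steps away.

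By (4), $\alpha(z_t)$ has at most $d$ rows. Call a partition $\lambda$ *$M$-wide* if it has at most $d$ rows and $\lambda_i-\lambda_{i+1}\ge M+2$ for $1\le i\le d$.

**Lemma 7.** For fixed $M$,
$$\varepsilon_K:=\sup_{n\ge K}\mathbb P\big(\alpha(z_t)\text{ is not $M$-wide for some }t\in[K,2n-K]\big)\longrightarrow0\quad(K\to\infty).$$

*Proof.* By reflection, it suffices to bound the probability at each time $t$ with $3\le t\le n$ by a summable function of $t$.

Fix a vertex with $x+y=t$ and a path through it. Let $N(\gamma)$ count the walks from $0$ to $\gamma$ along its first $t$ steps. Lemma 5, (2) and (3) give
$$\mathbb P(\gamma(x,y)=\gamma)\le CD^{-t}N(\gamma)\dim\gamma\le Ct^{-\kappa}(\dim\gamma)^2.\tag{5}$$

Put $H=\sqrt t\log t$. For an unconstrained walk with independent uniform step indices, $\gamma_1-\gamma_D$ is a sum of $t$ independent centred variables in $[-1,1]$. Also, $\dim\gamma\le Ct^{D^2}$ for every reachable weight. The first bound in (5) and Hoeffding's inequality therefore show that
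$$\mathbb P(\gamma_1-\gamma_D>H\text{ at some vertex with }x+y=t)\le Ct^{D^2+1}e^{-(\log t)^2/2}.$$

Outside this event, suppose $\alpha(z_t)$ is not $M$-wide. By (4), the weight $\gamma(z_t)$ satisfies
$$-2\le\gamma_{d+1}\le0,\qquad\gamma_1-\gamma_D\le H,\qquad\gamma_i-\gamma_{i+1}<M+4\ \text{ for some }i\le d.$$
There are $O(H^{D-2})$ such weights. Each has dimension $O(H^{\binom D2-1})$, because one factor in the dimension formula is bounded. Each can occur at only one vertex with $x+y=t$, because its coordinate sum is $x-y$.

By (5), their total probability is at most
$$CH^{D-2}H^{D(D-1)-2}\,t^{-\kappa}=Ct^{-3/2}(\log t)^{D^2-4}.$$
Both bounds are summable. ∎

## 6. Proof of Theorem 3(b)

Theorem 1 covers $p=1$, so assume $p\ge2$. We first show that wide shapes freeze the initial letters in (1).

**Lemma 8.** Let $R^+=R\cup\{z\}$, where $z$ is the highest or the rightmost point of $R^+$. If both shapes are $M$-wide, then the first $M$ letters of $\xi$, and those of $\eta$, are the same for $R$ and $R^+$.

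*Proof.* By symmetry, consider $\xi$. Put $\lambda^i=\mathrm{sh}(R^+_{>i})$ and $\mu^i=\mathrm{sh}(R_{>i})$. For $i\le M$, each of the first $d$ rows of these shapes exceeds the next row by at least two.

*Suppose $z$ is rightmost.* Its column exceeds $M$, since $|R|>M$. Fix a nonempty column $i\le M$. The recording tableau of $R^+_{>i-1}$ is that of $R_{>i-1}$ with one extra box holding the largest entry.

The two slides in (G3) agree until the slide in the smaller tableau ends. The other slide may take one further step, into the extra box. This step cannot be vertical, since $\lambda^{i-1}$ has no equal nonzero rows. Thus both slides end in the same row.

*Suppose $z$ is highest.* We show by induction on $i\le M$ that the $i$th letters agree and that $z$ is not in column $i$. The induction hypothesis gives $\mu^{i-1}=\lambda^{i-1}-e_s$ for some $s$.

Apply the backward rule with southeast anchor to the cell in column $i$ and the row of $z$. Its farthest label is $\lambda^{i-1}$, its middle labels are $\lambda^i,\mu^{i-1}$, and its nearest label is $\mu^i$.

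* If $\lambda^i\ne\mu^{i-1}$, the cell is empty and $\mu^i=\lambda^i\cap\mu^{i-1}$. Hence $\mu^{i-1}-\mu^i=\lambda^{i-1}-\lambda^i$.
* If $\lambda^i=\mu^{i-1}$, the removed box lies in column $j=\lambda^{i-1}_s\ge2$ of the partition. The cell is empty, and $\mu^i$ is obtained from $\mu^{i-1}$ by removing the last box of column $j-1$. That box is again in row $s$, because $\lambda^{i-1}_{s+1}\le j-2$.

In both cases the letters agree. ∎

Let $\widehat\sigma_n$ be the image of $\Theta(\pi_n)$ under the flip $(i,j)\mapsto(i,n+1-j)$. It is uniform on $\mathrm{Av}_n(J_p\oplus I_q\oplus J_r)$.

Let $R_t$ be the flip of the set of points of $\Phi_{J_{q+r}}(\pi_n)$ northwest of $z_t$. Both $\Phi$ and the flip transpose the shape, so
$$\mathrm{sh}(R_t)=\alpha^{\pi_n}(z_t).$$
Passing from $R_t$ to $R_{t+1}$ adds a rightmost point, deletes the highest point, or changes nothing.

Fix $M$, and suppose all these shapes are $M$-wide for $K\le t\le2n-K$. Then $R_n$ has more than $M$ points, so the rectangle northwest of $z_n$ has both sides longer than $M$. After $\Phi$ is applied, this rectangle contains no $I_p$, so $\Psi$ does not change it. Thus $\widehat\sigma_n$ and $R_n$ agree on $[M]^2$.

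By (1) and Lemmas 7 and 8, with probability at least $1-\varepsilon_K$,
$$\widehat\sigma_n=\Gamma\big(\xi(R_K),\eta(R_{2n-K})\big)\quad\text{on }[M]^2.\tag{6}$$

Write $\xi^K(\pi_n)=\xi(R_K)$. The first $K$ steps of the labelled border determine the occupied columns and the recording tableau of $R_K$, by the backward rule. By (G3), they determine $\xi^K(\pi_n)$. This word is therefore stable in the sense of Section 4, which defines $\xi^K(\Pi_D)$.

The reflection $*$ commutes with $\Phi_{J_{q+r}}$, so $\eta(R_{2n-K})=\xi^K(\pi_n^*)$. By Lemma 6, the right side of (6) converges in law to
$$\Gamma\big(\xi^K(\Pi_D),\xi^K(\Pi_D')\big),$$
where $\Pi_D'$ is an independent copy of $\Pi_D$.

For $K<K'\le n$, Lemmas 7 and 8 show that the first $M$ letters of $\xi^t(\pi_n)$ are constant on $K\le t\le K'$, with probability at least $1-\varepsilon_K$. Let $n$, then $K'$, then $K$ tend to infinity. It follows that $\xi^t(\Pi_D)$ almost surely converges letter by letter to a word $\xi^\infty(\Pi_D)$.

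Letting $n\to\infty$ and then $K\to\infty$ in (6) gives
$$\widehat\sigma_n\ \Longrightarrow\ \Gamma\big(\xi^\infty(\Pi_D),\xi^\infty(\Pi_D')\big).\qquad∎$$

This limit depends only on $k$ and $p$. For example, $2134$ and $2143$ have the same limit.

## 7. Proof of Theorem 3(c)

Theorem 1 covers the six patterns beginning with $1$. Parts (a) and (b) cover
$$4321,\ 3421,\ 2341,\ 4312,\ 4123,\ 3412,\ 2134,\ 2143,\ 3214.$$
Apart from $4231$, there remain $2314,2413,4132,4213$ and their inverses $3124,3142,2431,3241$. We show that the relevant events have algebraic generating functions, and then exclude oscillation of their probabilities.

Until the last subsection, let $\tau\in\{2314,2413\}$ and $a_n=a_n(\tau)$. Bóna [Bo] enumerated the symmetry class of $2314$, and Stankova [Sta] showed that $2413$ has the same enumeration:
$$f(x):=\sum_{n\ge0}a_nx^n=\frac{1+20x-8x^2+(1-8x)^{3/2}}{2(1+x)^3},\qquad a_n\sim c\,8^nn^{-5/2}.\tag{7}$$

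### Decomposition at the first entry

The *sites* of a permutation of length $n$ are its gaps, numbered $0,\dots,n$. A site is *active* if inserting a new maximum there preserves avoidance. Let $h(\sigma)$ be the number of active sites. Site $0$ is always active.

Let $v=\sigma_1$, and let $L$ be the subsequence of entries below $v$. The entries above $v$ form maximal runs of consecutive positions, called *blocks*, located in sites of $L$. Then $\sigma$ avoids $\tau$ if and only if:

1. the blocks occupy disjoint value intervals, decreasing from left to right for $2314$ and increasing for $2413$;
2. $L$ and all blocks avoid $\tau$;
3. every block lies in an active site of $L$.

To see this, note that condition 1 says exactly that no copy of $\tau$ begins at $v$. It also excludes copies with one or two entries in $L$, since their first entry could be replaced by $v$. Copies with exactly three entries in $L$ correspond to failures of condition 3. Any other copy lies in $L$ or in one block, because $2314$ is skew indecomposable and $2413$ is sum indecomposable.

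Order the sites of $L$ in the direction of increasing block values. Apply the criterion after inserting a new maximum. Apart from site $0$, the active sites of $\sigma$ are the active sites of its highest block and the active sites of $L$ beyond that block. If there is no block, all active sites of $L$ remain active.

For a set $E$ of avoiders, let $G_E(u)=\sum_{\sigma\in E}x^{|\sigma|}u^{h(\sigma)}$. Write $G$ for the series of the whole class, including the empty permutation. Put
$$\Delta A=\frac{A(u)-A(f)}{u-f},\qquad\mathcal TA=xu\big(A(u)+(G(u)-u)\Delta A\big).$$

Suppose $L$ has $h$ active sites and the highest block occupies the $j$th. The blocks and the surviving active sites of $L$ then contribute $f^{j-1}(G(u)-u)u^{h-j}$. Summing over $j$ and adding the case without blocks shows that the permutations with $L\in E$ have series $\mathcal TG_E$. In particular,
$$G=u+\mathcal TG,\qquad f=1+xG(f).$$
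Together these give a quadratic equation for $G$ over $\mathbb Q(x,u,f)$. So $G$ is algebraic.

We use the standard closure of algebraic series under field operations and well-defined substitutions. In particular, $\Delta$ preserves algebraicity in $\mathbb Q[u][[x]]$.

**Lemma 9.** The series $G_E$ is algebraic if $E$ prescribes either

* (i) the relative order of $\sigma_1,\dots,\sigma_M$ and the values $\min(\sigma_i,K)$ for $i\le M$, where $K\ge M$; or
* (ii) the order in which the values $1,\dots,M$ occur.

*Proof.* (i) Fix $K\ge1$. For $M\le K$, define the *$M$-type* of $\sigma$ to consist of:

* $\min(|\sigma|,K)$;
* the data in (i), for those entries that exist;
* the set of active sites among $0,\dots,M$.

There are finitely many types. We prove by induction on $M$ that each has an algebraic series. For $M=0$, each series is a polynomial or $G$ minus a polynomial. Now let $M\ge1$.

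There are finitely many $L$ with $|L|<K$. For each, the $M$-type of $\sigma$ is determined by the $(M-1)$-types of the possibly empty blocks. Each choice contributes a monomial times a product of block-type series. The highest block is evaluated at $u$, and the others at $1$. These contributions are algebraic by induction.

Suppose $|L|\ge K$, so that $v$ and all block entries exceed $K$. Call sites $0,\dots,M-1$ of $L$ the *head*, and the other sites the *tail*. By the description of active sites, the $M$-type of $\sigma$ is determined by:

* the $(M-1)$-type of $L$;
* the $(M-1)$-types of the possibly empty head blocks;
* whether the tail contains a block.

Fix these data. Write the series for the type of $L$ as $u^eA(u)$, where $e$ is its number of active head sites. The contribution is a monomial, times head-block series evaluated at $u$ or $1$, times one of the following factors.

| Situation | Factor |
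|---|---|
| The highest block is in the tail | $(G(u)-u)\Delta A$ |
| The tail has no block and lies beyond all blocks | $A(u)$ |
| $\tau=2314$, the head has a block, and the tail has none | $A(1)$ |
| $\tau=2314$, and both head and tail have a block | $A(f)-A(1)$ |

All these factors are algebraic. This proves (i).

(ii) Let $G_\rho$ count avoiders whose $M$ lowest entries have pattern $\rho$. We again use induction, starting from $G$ at $M=0$.

Permutations with $\sigma_1>M$ contribute $\mathcal TG_\rho$. If $\sigma_1\le M$, then $\sigma_1$ and $L$ are determined by $\rho$. Membership then depends only on the pattern of the $M-1$ lowest entries of each block, or on the whole block if it is shorter. By induction, these permutations contribute an algebraic series $Q(u)$.

Thus $G_\rho=\mathcal TG_\rho+Q$. Equivalently,
$$\mathcal K(u)G_\rho(u)+xu(G(u)-u)G_\rho(f)=(u-f)Q(u),\tag{8}$$
where $\mathcal K(u)=(1-xu)(u-f)-xu(G(u)-u)$.

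We apply the kernel method. At $x=0$ we have $\mathcal K=u-1$, so $\mathcal K$ has a root $U\in\mathbb Q[[x]]$ with $U(0)=1$. This root is algebraic: if $P(x,u,Y)$ is the minimal polynomial of $\mathcal K$, then $P(x,u,0)\ne0$ and $P(x,U,0)=0$.

Substitute $u=U$ in (8). Since $xU(G(U)-U)=x^2+\cdots\ne0$, the series $G_\rho(f)$ is algebraic. By (8), so is $G_\rho(u)$. ∎

### Excluding oscillation

**Lemma 10.** For every event $E$ in Lemma 9, the probabilities $p_n=\mu_n^\tau(E)$ converge.

*Proof.* We first show that $p_{n+1}-p_n\to0$, by an insertion argument in the spirit of [AM].

Let $Z(\sigma)=\#\{i:\sigma_{i+1}=\sigma_i-1\}$. Replacing a point by a decreasing pair adjacent in both position and value preserves avoidance, because $Z(\tau)=0$. This operation is a bijection from avoiders of length $n$ with a marked point to avoiders of length $n+1$ with a marked pair counted by $Z$. It increases $Z$ by one. Hence, by (7),
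$$\mathbb E_{n+1}Z=\frac{na_n}{a_{n+1}}\sim\frac n8,\qquad\mathbb E_{n+1}[Z(Z-1)]=\frac{na_n}{a_{n+1}}\,\mathbb E_nZ\sim\frac{n^2}{64}.$$
Thus $Z/\mathbb E_{n+1}Z\to1$ in $L^2$.

Apply the operation at a uniform point of a uniform avoider of length $n$. The result has density $Z/\mathbb E_{n+1}Z$ with respect to $\mu_{n+1}^\tau$, so its law is within $o(1)$ of $\mu_{n+1}^\tau$ in total variation. Membership in $E$ can change only if the chosen point has bounded position or bounded value, which has probability $O(1/n)$. Therefore $p_{n+1}-p_n\to0$.

The coefficients of a nonpolynomial algebraic series have the form
$$b^nn^s\Big(\sum_jc_j\omega_j^n+o(1)\Big).$$
Here $b>0$, $s\in\mathbb Q$, the sum is finite and nonempty, the $c_j$ are nonzero, and the $\omega_j$ are distinct of modulus one [Fl, Theorem D].

Apply this to $G_E(1)$, the polynomial case being trivial. The exponential sum has mean square $\sum|c_j|^2>0$, so it does not tend to zero. Since $0\le p_n\le1$, (7) leaves two possibilities: either $p_n\to0$, or $p_n=\sum_jc_j'\omega_j^n+o(1)$.

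In the second case, the mean square of $p_{n+1}-p_n$ is $\sum_j|c_j'|^2|\omega_j-1|^2$, and this must vanish. So only $\omega_j=1$ occurs, and $p_n$ converges. ∎

The events of type (i) now give convergence for $2314$ and $2413$.

### The patterns 4132 and 4213

The pattern $4132$ is the reverse of $2314$, and $4213$ is the inverse of the complement of $2314$. Apply Lemma 10 for $2314$, with events of types (ii) and (i) respectively. It shows that for $\tau\in\{4132,4213\}$, the order of any fixed number of lowest values converges in law.

Fix a word $w$ of $M$ distinct positive integers, with maximum $K$. Suppose $\sigma$ begins with $w$, and let $\sigma'$ be the pattern of its remaining entries. Since $\tau_1=4$, any copy of $\tau$ meeting $w$ uses only values at most $K$.

Hence $\sigma$ avoids $\tau$ exactly when $\sigma'$ avoids $\tau$ and the order of its $K-M$ lowest values belongs to a set depending only on $w$. Call the latter event $E_w$. Then
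$$\mu_n^\tau(\sigma\text{ begins with }w)=\frac{a_{n-M}}{a_n}\,\mu_{n-M}^\tau(E_w),$$
and both factors converge.

By Theorem 1, every subsequential limit is supported on finite-valued maps, so these probabilities determine it uniquely. This proves convergence for $4132$ and $4213$. Taking inverses completes the proof of Theorem 3. ∎
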